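\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKX}{\mathrm{KK}_{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\fset}{\mathcal{F}}

\begin{document}

\title{Fiberwise $KK$-equivalence by gluing null-homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be continuous fields of C*-algebras, both separable and nuclear,
over a compact metrizable space $X$ of finite dimension. A theorem of Dadarlat says
that invertibility in $\KKX(A,B)$ can be tested on the fibers. We give a short proof
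which uses no purely infinite algebras, no embedding or classification theorems and
no sheaf theory. Approximate null-homotopies of the fibers are composed, by an
explicit formula, into an asymptotic null-homotopy of a whole field. The argument
also applies to infinite dimensional spaces with property~C.
\end{abstract}

\maketitle

\section{Introduction}

A continuous $C(X)$-algebra $A$ is the algebra of sections of a field of C*-algebras
$A(x)$, $x\in X$. One would like to read off its K-theoretic properties from the
fibers, although the fiber at a point may bear little resemblance to the fibers
nearby. The bivariant groups suited to this question are Kasparov's groups
$\mathcal{R}KK(X;A,B)$ \cite{Kas}, written here as $\KKX(A,B)$. An element $\sigma$
of this group has a component $\sigma_x\in\KK(A(x),B(x))$ at every point. The purpose
of this paper is to give a simple proof of the following result of Dadarlat
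\cite[Thm.~1.1]{Dad}.

\begin{theorem}\label{main}
Suppose that $X$ is compact, metrizable and of finite covering dimension, and that
$A$ and $B$ are separable nuclear continuous $C(X)$-algebras. An element
$\sigma\in\KKX(A,B)$ is invertible if and only if $\sigma_x$ is invertible for every
$x\in X$.
\end{theorem}

The original proof goes through the theory of purely infinite algebras. It replaces
$A$ and $B$ by fields of Kirchberg algebras, using Blanchard's $C(X)$-linear
$\OOO_2$-embedding theorem \cite{Blan} and a Milnor sequence for $\KKX$. Kirchberg's
existence theorem \cite{Kir} then realizes $\sigma$ by a $*$-homomorphism. Its mapping
cone is shown to be $\KKX$-contractible by means of the Kirchberg--Phillips
classification and a structure theorem for fields with fiber $\OOO_2$
(\cite{Dad2} or \cite{HRW}).

Later work has approached the question through E-theory over $X$. Dadarlat and Meyer
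\cite{DM} gave an invertibility criterion in which the fibers are replaced by the
ideals over all open sets. Recently Bunke \cite{Bun} identified an
$\infty$-categorical E-theory over $X$ with a category of sheaves, and deduced an
analogue of Theorem~\ref{main} for hypercomplete spaces. His argument rests on
six-functor formalisms and on the dualizability of the E-theory category \cite{BD}.
To obtain Theorem~\ref{main} from it one must also compare his theory with the
classical E-theory over $X$, and the latter with $\KKX$ \cite{PT}.

We keep from \cite{Dad} the idea of reducing to a field whose fibers are
$\KK$-contractible. For this we use the extension which represents $\sigma$, so that
no $*$-homomorphism has to be found. After suspension and stabilization, the identity
map of each fiber can be joined to zero through almost multiplicative maps. Such a path
spreads to a neighborhood of the point, and it can be cut off by letting its time
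parameter depend on the point. The paths are then glued by \emph{composition}. No
compatibility is needed on overlaps, because a composition vanishes on a fiber as soon
as one of its factors does. The only issue is to keep the composition almost
multiplicative, and this is where the dimension enters. Apart from the formal
properties of $\KKX$, we need only the functor from $\KK$ to ordinary E-theory, two
standard facts about nuclearity, and the coloring characterization of dimension.

Some restriction on $X$ is necessary, as the theorem fails over the Hilbert cube
\cite[Sec.~3]{Dad}. However, two small changes in the proof extend it to spaces with
property~C \cite{Hav}, \cite{AG}, a class which contains all countable dimensional
metrizable spaces.

\begin{theorem}\label{mainC}
Theorem~\ref{main} holds for every compact metrizable space $X$ with property~C.
\end{theorem}

The devices that we combine have precedents. Composing cut-off homotopies is a
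classical method in the theory of fibrations \cite{Dold}. Treating a cover one
disjoint family at a time is familiar from work on $C(X)$-algebras such as \cite{HRW},
and our gluing step is close in spirit to Uspenskij's selection theorem \cite{Usp}. The
passage from a completely positive asymptotic morphism to a semisplit extension is also
well known; see \cite{CH}, \cite{HLT}.

\section{$C(X)$-algebras and asymptotic null-homotopies}

In what follows $X$ is compact and metrizable. If $A$ is a $C(X)$-algebra, we write
$a(x)$ and $\fset(x)$ for the images of $a\in A$ and $\fset\subset A$ in the fiber
$A(x)=A/C_0(X\setminus\{x\})A$. The function $x\mapsto\|a(x)\|$ is upper
semicontinuous and its supremum is $\|a\|$. One calls $A$ continuous if all these
functions are continuous. A bounded $C(X)$-linear map $\varphi$ induces maps
$\varphi_x$ on the fibers. We regard the elements of $CA=C_0([0,1),A)$ and
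$SA=C_0((0,1),A)$ as functions on $[0,1]$, and we abbreviate ``completely positive and
contractive'' to c.p.c.

We shall use the following five standard results.

\begin{enumerate}
\item[(R1)] \emph{Formal properties of $\KKX$} (\cite{Kas}, \cite[Sec.~3]{MN}). On
separable $C(X)$-algebras, $\KKX$ is homotopy invariant, stable and Bott periodic, and
$\sigma\mapsto\sigma_x$ preserves products and units. Let $0\to J\to E\to A\to 0$ be
an extension of separable $C(X)$-algebras which is semisplit, meaning that it has a
$C(X)$-linear c.p.c.\ section. For every separable $C(X)$-algebra $Q$ there is a
six-term exact sequence
\[
\cdots\to\KKX^i(Q,E)\to\KKX^i(Q,A)\xrightarrow{\partial}\KKX^{i+1}(Q,J)\to\cdots,
\]
where $\partial$ is, up to sign, the product with the class of the extension in
$\KKX^1(A,J)$ \cite[Thm.~3.6]{MN}.

\item[(R2)] \emph{Ordinary E-theory} (\cite{CH}, \cite[Sec.~25]{Bla}). For a separable
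C*-algebra $D$ there is a unital ring homomorphism from $\KK(D,D)$ to the ring of
homotopy classes of asymptotic morphisms from $SD\ot\Kc$ to itself.

\item[(R3)] \emph{The Choi--Effros theorem} \cite{CE}. A c.p.c.\ map from a separable
nuclear C*-algebra to a quotient C*-algebra has a c.p.c.\ lifting.

\item[(R4)] \emph{Nuclearity over $X$} (\cite[Thm.~7.2]{Bau}, also stated in
\cite{Blan}). If $A$ is a separable nuclear continuous $C(X)$-algebra, there are
$C(X)$-linear c.p.c.\ maps $\alpha_k:A\to C(X)\ot M_{r(k)}$ and
$\beta_k:C(X)\ot M_{r(k)}\to A$ such that $\beta_k\alpha_k(a)\to a$ for all $a\in A$.

\item[(R5)] \emph{Colored covers} \cite{Ost}. If $\dim X\le d$, every open cover of
$X$ is refined by a finite open cover which is a union of $d+1$ families, each
consisting of pairwise disjoint sets.
\end{enumerate}

Call a C*-algebra $D$ \emph{asymptotically contractible} if $\id_D$ is homotopic to
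zero as an asymptotic morphism. This means that there is an asymptotic morphism
$\psi_s:D\to CD$ such that $\psi_s(b)(0)=b$ for all $s$ and all $b\in D$. By (R2), if
$D$ is separable and $\KK(D,D)=0$, then $SD\ot\Kc$ is asymptotically contractible.

Let $\Pc(A)$ be the set of $C(X)$-linear c.p.c.\ maps $A\to A$, with the point-norm
topology. It is convex and closed under composition, and composition is jointly
continuous. For a linear map $\varphi$ between C*-algebras and a subset $\fset$ of its
domain, put
\[
\delta(\varphi,\fset)=\sup_{a,b\in\fset}\|\varphi(ab)-\varphi(a)\varphi(b)\|.
\]
If $\theta$ is a linear contraction, then adding and subtracting
$\theta(\varphi(a)\varphi(b))$ gives
\begin{equation}\label{comp}
\delta(\theta\circ\varphi,\fset)\le\delta(\varphi,\fset)+\delta(\theta,\varphi(\fset)).
\end{equation}

We begin by spreading a null-homotopy of one fiber to the fibers nearby.

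\begin{lemma}\label{local}
Let $A$ be a separable nuclear continuous $C(X)$-algebra and let $x\in X$ be such that
$A(x)$ is asymptotically contractible. Given a compact set $\fset\subset A$ and
$\ep>0$, there are an open neighborhood $U$ of $x$ and a path $(g_t)_{t\in[0,1]}$ in
$\Pc(A)$ with $g_0=\id_A$, $g_1=0$ and
\[
\delta\big((g_t)_y,\fset(y)\big)<\ep\qquad\text{for all } y\in U,\ t\in[0,1].
\]
\end{lemma}

\begin{proof}
Put $D=A(x)$, let $\psi_s:D\to CD$ be as above, and let $q:CA\to CD$ be the quotient
map. The sequence $(\psi_k)_{k\ge1}$ defines a $*$-homomorphism from $D$ to
$\ell^\infty(CD)/c_0(CD)$, which is a quotient of $\ell^\infty(CA)$. By (R3) there are
c.p.c.\ maps $h_k:D\to CA$ such that $qh_k(b)-\psi_k(b)\to0$ for all $b\in D$.

Take $\alpha_k$ and $\beta_k$ as in (R4). Let $\gamma_k:C(X)\ot M_{r(k)}\to CA$ be the
map $\id_{C(X)}\ot(h_k\circ(\beta_k)_x)$ followed by the $*$-homomorphism
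$C(X)\ot CA\to CA$, $f\ot c\mapsto fc$. Then $G_k=\gamma_k\alpha_k:A\to CA$ is
$C(X)$-linear and c.p.c., and $qG_k(a)=qh_k\big((\beta_k\alpha_k(a))(x)\big)$. Hence
\begin{equation}\label{close}
\|qG_k(a)-\psi_k(a(x))\|\to0\qquad\text{for all }a\in A.
\end{equation}
Define paths in $\Pc(A)$ from $\id_A$ to $0$ by
\[
g^k_t(a)=
\begin{cases}
(1-2t)\,a+2t\,G_k(a)(0), & 0\le t\le 1/2,\\
G_k(a)(2t-1), & 1/2\le t\le 1.
\end{cases}
\]
By \eqref{close} and the equality $\psi_k(b)(0)=b$, the difference between
$g^k_t(a)(x)$ and $\psi_k(a(x))(\max\{0,2t-1\})$ tends to zero uniformly in $t$. Since
$(\psi_k)$ is asymptotically multiplicative, it follows that
\[
\max_{t}\big\|\big(g^k_t(ab)-g^k_t(a)g^k_t(b)\big)(x)\big\|\to0
\qquad\text{for all }a,b\in A.
\]
The maps $g_t^k$ are linear contractions, so the convergence is uniform on the compact
set $\fset\times\fset$. Fix $k$ for which this quantity is less than $\ep$ on
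$\fset\times\fset$, and put $g_t=g^k_t$. The set
\[
L=\{g_t(ab)-g_t(a)g_t(b):a,b\in\fset,\ t\in[0,1]\}
\]
is compact, so $y\mapsto\max_{c\in L}\|c(y)\|$ is continuous. This function is less
than $\ep$ at $x$, and hence on an open neighborhood $U$ of $x$.
\end{proof}

The time parameter of a path $(g_t)$ in $\Pc(A)$ may be allowed to depend on the point
of $X$. For a continuous function $f:X\to[0,1]$, let $g_f$ be the map
$A\to C[0,1]\ot A$ defined by the path, followed by the $*$-homomorphism
$v\ot a\mapsto(v\circ f)a$. Then
\begin{equation}\label{cutoff}
g_f\in\Pc(A),\qquad (g_f)_y=(g_{f(y)})_y\quad\text{for all }y\in X.
\end{equation}
Since norms are computed fiberwise and each $t\mapsto g_t(a)$ is uniformly continuous,
$t\mapsto g_{tf}$ is again a path in $\Pc(A)$.

The next proposition is the main step.

\begin{proposition}\label{glue}
Suppose that $\dim X=d<\infty$. Let $A$ be a separable nuclear continuous
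$C(X)$-algebra with asymptotically contractible fibers. Then there is a point-norm
continuous family of $C(X)$-linear c.p.c.\ maps $H_s:A\to CA$, $s\in[0,\infty)$, such
that for all $a,b\in A$
\[
H_s(a)(0)=a\qquad\text{and}\qquad\lim_{s\to\infty}\|H_s(ab)-H_s(a)H_s(b)\|=0.
\]
\end{proposition}

\begin{proof}
Let $(a_n)_{n\ge0}$ be dense in $A$ and put $\fset_0=\{a_0\}$. Suppose that a compact
set $\fset_n\subset A$ has been chosen. By Lemma~\ref{local} there are a finite open
cover $\Uc_n$ of $X$ and, for each $U\in\Uc_n$, a path $(g^{n,U}_t)$ in $\Pc(A)$ from
$\id_A$ to $0$ such that $\delta\big((g^{n,U}_t)_y,\fset_n(y)\big)<2^{-n}$ for all
$y\in U$ and all $t$. Put
\[
\fset_{n+1}=\{a_{n+1}\}\cup\{g^{n,U}_t(a):a\in\fset_n,\ U\in\Uc_n,\ t\in[0,1]\}.
\]
The sets $\fset_n$ so obtained are compact and increasing, and their union is dense.

Let $n_j=j(d+1)$. For each $j\ge0$, apply (R5) to a common refinement of the $d+1$
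covers $\Uc_n$ with $n_j\le n<n_{j+1}$. We obtain families $\Vc_n$, $n\ge0$, with the
following property.
\begin{enumerate}
\item[$(*)$] $\Vc_n$ consists of finitely many pairwise disjoint open sets, each
contained in a member of $\Uc_n$, and $\bigcup_{n_j\le n<n_{j+1}}\Vc_n$ covers $X$ for
every $j$.
\end{enumerate}
For $V\in\Vc_n$ choose $U\in\Uc_n$ containing $V$, and denote the path $g^{n,U}$ by
$h^{n,V}$. By shrinking the covers in $(*)$ and applying Urysohn's lemma, we find
continuous functions $f_{n,V}:X\to[0,1]$, vanishing outside $V$, such that for each $j$
and each $y\in X$ one of the numbers $f_{n,V}(y)$ with $n_j\le n<n_{j+1}$ equals $1$.

For $t\in[0,1]$ let $\varphi^n_t\in\Pc(A)$ be the composition, in some fixed order, of
the maps $h^{n,V}_{tf_{n,V}}$, $V\in\Vc_n$ (an empty composition being $\id_A$). It
depends continuously on $t$. By \eqref{cutoff} and disjointness, $(\varphi^n_t)_y$
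equals $(h^{n,V}_{tf_{n,V}(y)})_y$ if $y\in V\in\Vc_n$, and it is the identity if $y$
lies in no member of $\Vc_n$. Therefore:
\begin{enumerate}
\item[(a)] $\varphi^n_0=\id_A$;
\item[(b)] for all $t$ and $y$, the map $(\varphi^n_t)_y$ sends $\fset_n(y)$ into
$\fset_{n+1}(y)$ and satisfies $\delta\big((\varphi^n_t)_y,\fset_n(y)\big)<2^{-n}$;
\item[(c)] for all $j$ and $y$ there is $n$ with $n_j\le n<n_{j+1}$ and
$(\varphi^n_1)_y=0$.
\end{enumerate}

For real numbers $0\le s\le u$ define
\[
\Phi_{s,u}=\cdots\circ\varphi^2_{t_2}\circ\varphi^1_{t_1}\circ\varphi^0_{t_0},
\qquad t_n=\text{length of }[s,u]\cap[n,n+1].
\]
By (a), the factors with $n\ge u$ are the identity. So $\Phi_{s,u}$ is a well defined
element of $\Pc(A)$ which depends continuously on $(s,u)$, and $\Phi_{s,s}=\id_A$. If
$m$ is an integer with $0\le m\le s$, then the factors with $n<m$ are the identity as
well. Applying \eqref{comp} and (b) repeatedly in each fiber, we get
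\begin{equation}\label{estimate}
\delta(\Phi_{s,u},\fset_m)\le\sum_{n\ge m}2^{-n}=2^{1-m}\qquad\text{for }m\le s\le u.
\end{equation}
Finally, if $[s,u]$ contains one of the intervals $[n_j,n_{j+1}]$, then by (c) some
factor vanishes on each fiber, and so $\Phi_{s,u}=0$. This is the case for
$u=\ell(s):=s+2d+2$. Consequently
\[
H_s(a)(t)=\Phi_{s,\,(1-t)s+t\ell(s)}(a),\qquad t\in[0,1],
\]
defines a point-norm continuous family of $C(X)$-linear c.p.c.\ maps $A\to CA$ with
$H_s(a)(0)=a$. It is asymptotically multiplicative on $\bigcup_m\fset_m$ by
\eqref{estimate}, and hence on $A$ by density.
\end{proof}

\begin{theorem}\label{contractible}
Suppose that $\dim X<\infty$. If $A$ is a separable nuclear continuous $C(X)$-algebra
and $\KK(A(x),A(x))=0$ for every $x\in X$, then $\KKX(A,A)=0$.
\end{theorem}

\begin{proof}
The $C(X)$-algebra $SA\ot\Kc$ is separable, nuclear and continuous, and its fibers
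$SA(x)\ot\Kc$ are asymptotically contractible by (R2). By stability and Bott
periodicity we may replace $A$ by $SA\ot\Kc$. Proposition~\ref{glue} then gives a
$C(X)$-linear c.p.c.\ map $H:A\to C_b([0,\infty),CA)$ which is multiplicative modulo
the closed ideal $J=C_0([0,\infty),SA)$. Hence $E=H(A)+J$ is a separable
$C(X)$-algebra. The $*$-homomorphism $p:E\to A$, $p(e)=e(0)(0)$, vanishes on $J$ and
satisfies $p\circ H=\id_A$. Thus we have a semisplit extension
\[
0\to J\to E\xrightarrow{\,p\,}A\to0.
\]
The algebra $J$ is isomorphic to the cone over $SA$, so it is $C(X)$-linearly
contractible. By (R1), the map $p_*:\KKX(A,E)\to\KKX(A,A)$ is surjective. On the other
hand $p$ factors through the cone $CA$, so $p_*=0$.
\end{proof}

It remains to associate with $\sigma$ a field to which Theorem~\ref{contractible}
applies. This requires no hypothesis on the dimension.

\begin{lemma}\label{cone}
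Let $A$ and $B$ be separable nuclear continuous $C(X)$-algebras and let
$\sigma\in\KKX(A,B)$. There is a separable nuclear continuous $C(X)$-algebra $E$ with
the following properties: $\sigma$ is invertible if and only if $\KKX(E,E)=0$, and for
each $x\in X$, $\sigma_x$ is invertible if and only if $\KK(E(x),E(x))=0$.
\end{lemma}

\begin{proof}
Put $J=SB\ot\Kc$. Stability and Bott periodicity give an invertible element of
$\KKX^1(B,J)$. Let $\tau\in\KKX^1(A,J)$ be its product with $\sigma$. It suffices to
prove the two assertions for $\tau$ and $\tau_x$.

We use the usual construction of an extension from an odd Kasparov cycle
\cite[Sec.~17.6]{Bla}. Represent $\tau$ by a cycle $(\mathcal{E},\pi,2P-1)$, where
$\mathcal{E}$ is a countably generated Hilbert $J$-module, $\pi$ is a $C(X)$-linear
representation of $A$ on $\mathcal{E}$, and $P$ is a projection commuting with $\pi(A)$
modulo compact operators. Since $J$ is stable, the stabilization theorem lets us
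arrange that $P\mathcal{E}=J$. These normalizations change $\pi$ only by adding zero
representations, so they preserve $C(X)$-linearity. The map $\rho:A\to M(J)$,
$\rho(a)=P\pi(a)P$, is $C(X)$-linear, c.p.c.\ and multiplicative modulo $J$. With
\[
E=\{(a,m)\in A\oplus M(J):m-\rho(a)\in J\}
\]
we obtain a semisplit extension $0\to J\to E\to A\to0$ whose class is $\tau$. The
algebra $E$ is separable and nuclear because $J$ and $A$ are.

Since $J\cap C_0(X\setminus\{x\})E=C_0(X\setminus\{x\})J$, the sequence
$0\to J(x)\to E(x)\to A(x)\to0$ is exact. Let $m_x\in M(J(x))$ denote the multiplier
induced by $m\in M(J)$. By the five lemma, the map $(a,m)\mapsto(a(x),m_x)$ identifies
this sequence with the extension built in the same way from the fiber of the cycle at
$x$. Its class is therefore $\tau_x$. Moreover
\[
\|(a,m)(x)\|=\max\Big\{\|a(x)\|,\ \sup_{b\in J,\ \|b\|\le1}\|(mb)(x)\|\Big\}.
\]
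The right hand side is a supremum of continuous functions of $x$, hence lower
semicontinuous. Upper semicontinuity is automatic, so $E$ is continuous.

By Yoneda's lemma, $\tau$ is invertible if and only if the product with $\tau$ is a
bijection $\KKX^i(Q,A)\to\KKX^{i+1}(Q,J)$ for all $i$ and all separable
$C(X)$-algebras $Q$. By (R1) this holds if and only if $\KKX^i(Q,E)=0$ for all $i$ and
$Q$, that is, if and only if $\KKX(E,E)=0$. The same reasoning over a one-point space
applies to $\tau_x$ and $E(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\sigma$ is invertible, then so is each $\sigma_x$, since passing to a fiber
preserves products and units. Conversely, suppose that each $\sigma_x$ is invertible,
and let $E$ be given by Lemma~\ref{cone}. Then $\KK(E(x),E(x))=0$ for all $x$.
Theorem~\ref{contractible} gives $\KKX(E,E)=0$, and hence $\sigma$ is invertible.
\end{proof}

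\section{Spaces with property C}

A space $X$ has \emph{property C} if for every sequence $(\Uc_n)$ of open covers there
are families $\Vc_n$ of pairwise disjoint open sets such that each member of $\Vc_n$
lies in a member of $\Uc_n$ and $\bigcup_n\Vc_n$ covers $X$. A metrizable space which
is a countable union of finite dimensional subspaces has this property \cite{AG}. An
infinite dimensional compact example is the one-point compactification of the disjoint
union of the cubes $[0,1]^n$, $n\geq 1$.

\begin{proof}[Proof of Theorem~\ref{mainC}]
The dimension of $X$ was used only in the proof of Proposition~\ref{glue}, first to
obtain $(*)$ and then to define the function $\ell$.

Let $(\Uc_n)$ be the covers constructed there, and put $n_0=0$. Given $n_j$, apply
property~C to the sequence $(\Uc_n)_{n\ge n_j}$. By compactness, finitely many of the
resulting open sets cover $X$. Keeping only these, we obtain an integer $n_{j+1}>n_j$
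and families $\Vc_n$, $n_j\le n<n_{j+1}$, as required in $(*)$.

Let $\ell:[0,\infty)\to[0,\infty)$ be affine on each interval $[n_j,n_{j+1}]$, with
$\ell(n_j)=n_{j+2}$. It is continuous, and if $n_j\le s\le n_{j+1}$, then
$[s,\ell(s)]$ contains $[n_{j+1},n_{j+2}]$. Hence $\Phi_{s,\ell(s)}=0$ for all $s$.
With these choices the proofs of Proposition~\ref{glue}, Theorem~\ref{contractible}
and Theorem~\ref{main} apply without further change.
\end{proof}

\end{document}
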